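\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bA{\mathbb A}\def\bC{\mathbb C}\def\bR{\mathbb R}
\def\bT{\mathbb T}\def\bU{\mathbb U}
\def\sA{\mathscr A}\def\sB{\mathscr B}\def\sC{\mathscr C}
\def\sD{\mathscr D}\def\sP{\mathscr P}
\def\ve{\varepsilon}\def\vp{\varphi}
\def\what{\widehat}
\DeclareMathOperator{\Int}{int}
\def\id{\mathrm{id}}

\begin{document}
\title{Hulls of Real-Analytic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each compact manifold of dimension $n\geq 2$ has a real-analytic copy in $\bC^{n+1}$ that is not polynomially convex and has no analytic disc in its hull. This disproves a conjecture of Izzo and Stout. The proof also shows that each closed $n$-manifold has a polynomially convex real-analytic copy in $\bC^{n+1}$.
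\end{abstract}

\maketitle

\section{Introduction.}

Our purpose is to prove the following theorem.

\begin{theorem}\label{main}
Let $M$ be a compact smooth manifold of dimension $n\geq 2$, and let $N\geq n+1$. Then $M$ is diffeomorphic to a real-analytic submanifold $\Sigma$ of $\bC^N$ whose polynomially convex hull $\what\Sigma$ differs from $\Sigma$ and contains no analytic disc. When $N\geq\lfloor 3n/2\rfloor$, one can have $\Sigma$ totally real as well.
\end{theorem}

The manifold $M$ is allowed a boundary, and the boundary of $\Sigma$ is then real-analytic too. In particular, every compact surface has a \emph{real-analytic} totally real copy in $\bC^3$ whose hull is nontrivial and free of analytic discs.

The first nontrivial hull without analytic discs was found by Stolzenberg \cite{Stolz}. Izzo, Samuelsson Kalm, and Wold \cite{ISW} showed that a smooth torus in $\bC^3$ can have such a hull, and Izzo and Stout \cite{IS} extended this to all compact surfaces. Arosio and Wold \cite{AW} gave smooth totally real examples of every $n$-manifold in $\bC^{\lfloor 3n/2\rfloor}$. Giving up total reality, Gupta and Shafikov \cite{GS1,GS2,GS3} lowered the ambient dimension, reaching $\lfloor 5n/4\rfloor$ for $n\geq4$. These constructions are carried out in the $\sC^\infty$ category, and Izzo and Stout conjectured \cite[Section 14, item 1]{IS} that a nontrivial hull of a compact real-analytic manifold always contains an analytic disc. Gupta \cite{Gupta} found a real-analytic torus in $\bC^3$ with nontrivial hull and no \emph{attached} disc, but its hull contains an analytic annulus.

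Theorem \ref{main} shows that the conjecture fails for every diffeomorphism type of dimension at least two. It also lowers the ambient dimension to $n+1$, which for large $n$ is new even for smooth embeddings. Closed totally real examples cannot exist in $\bC^n$, by a theorem of Alexander \cite{Al96}.

Manifolds are connected, \emph{smooth} means $\sC^\infty$, and \emph{closed} means compact and without boundary. An \emph{analytic disc} is the image of a nonconstant holomorphic map of the open unit disc $\bU$.

Theorem \ref{main} rests on two further results. The first supplies the basic example. Put $\Omega=(\bC\setminus\{0\})\times\bC$, and let $\bA\subset\Omega$ be the totally real annulus
$$\bA=\{(z,zt):|z|=1,\ -1\leq t\leq 1\}.$$
The coordinates on $\bC^3$ are written $(z,w,\omega)$.

\begin{theorem}\label{annulus}
For each $\eta>0$ there is a holomorphic function $f$ on $\Omega$ whose graph $\Gamma\subset\bC^3$ over $\bA$ has these properties:

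\noindent (i) The set $Y=\what\Gamma\setminus\Gamma$ is nonempty and lies in $\{|z|<1,\ |w|\leq\eta\}$.

\noindent (ii) There is no analytic disc in $\what\Gamma$.
\end{theorem}

The set $Y$ is obtained by extracting square roots infinitely often, with dense branch points. That device is Wermer's \cite{Wermer}, and Alexander \cite{Al98} was the first to obtain a disc-free hull from a subset of a totally real surface. The earlier examples of manifolds start from Alexander's set and use cutoff functions to remove the rest of the hull. The new point here is that the polynomials defining the branched curves, divided by suitable powers of $z$, remove the rest of the hull by themselves.

The second result accounts for the dimension $n+1$. By the Nash--Tognoli theorem \cite[Chapter 14]{BCR}, every closed smooth manifold is diffeomorphic to a nonsingular real algebraic set.

\begin{theorem}\label{convex}
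Let $M\subset\bR^m$ be a compact nonsingular real algebraic set of dimension $n$, and let $N\geq n+1$. For each $k$, every smooth map $M\to\bC^N$ can be approximated in the $\sC^k$ norm by polynomial maps $F$ that embed $M$ in such a way that the holomorphic polynomials are dense in $\sC(F(M))$. In particular, $F(M)$ is polynomially convex.
\end{theorem}

No closed $n$-manifold in $\bC^n$ is polynomially convex \cite[Section 2.3]{Stout}. Thus the least dimension in which all compact $n$-manifolds embed smoothly as polynomially convex sets is $n+1$, which answers Question 4 of \cite{IS}. Arosio, Samuelsson Kalm, and Wold \cite{ASW} had proved this for $n\leq 11$ and had obtained the bound $\lfloor 5n/4\rfloor-1$ for $n\geq 12$; see also \cite{GS3}. For topological embeddings the value $n+1$ is due to Vodovoz and Zaidenberg \cite{VZ}.

To prove Theorem \ref{main} we insert $\Gamma$ smoothly into $F(M)$, following the plan of \cite{AW} and \cite{GS1}, and then restore real-analyticity by means of a splitting lemma of Forstneri\v c. The next two sections collect the tools.

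\section{Preliminaries on Polynomial Convexity.}

For a compact set $X\subset\bC^N$, the hull $\what X$ consists of the points $x$ with $|P(x)|\leq\max_X|P|$ for all polynomials $P$, and $\sP(X)$ is the closure of the polynomials in $\sC(X)$. If $\sP(X)=\sC(X)$, as happens when $X$ lies in a totally real affine subspace, then all compact subsets of $X$ are polynomially convex, and $X$ contains no analytic disc. We use the following standard facts, for which \cite{Stout} is a general reference.

\noindent (P1) Given a neighborhood $W$ of $\what X$, every compact set lying in a small enough neighborhood of $X$ has its hull in $W$.

\noindent (P2) A polynomial $P$ that is real on $X$ is real on $\what X$, and $\what X\cap\{P=c\}$ is the hull of $X\cap\{P=c\}$. The latter conclusion also holds if instead $|P|\leq1$ on $X$ and $|c|=1$.

\noindent (P3) (Kallin) Two polynomially convex compact sets that are strictly separated by a real hyperplane have polynomially convex union.

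\noindent (P4) (Wermer's maximality theorem) If a continuous function on the unit circle is not in the disc algebra, its graph is polynomially convex.

Rossi's local maximum modulus principle will be applied in the following known form.

\begin{lemma}\label{max}
Let $U$ be a relatively open subset of $\what X$ disjoint from $X$, and let $u$ be plurisubharmonic and of class $\sC^2$ near $\overline U$. Then $u\leq\max_{\overline U\setminus U}u$ on $U$. In particular, $U$ lies in the hull of $\overline U\setminus U$.
\end{lemma}

\noindent{\bf Proof.} Otherwise, for small $\ve>0$, the function $u(x)+\ve|x|^2$ attains its maximum over $\overline U$ at a point $p\in U$. Its Taylor expansion gives a quadratic polynomial $q$ with $q(p)=0$ and $\Re q(x)\leq-c|x-p|^2$ for $x\in\what X$ near $p$, where $c>0$. Then $|e^q|$ has a strict local maximum on $\what X$ at $p\notin X$, contrary to Rossi's principle. \qed

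\section{Preliminaries on Totally Real Embeddings.}

A smooth map from a domain in $\bR^n$ to $\bC^N$ is a totally real immersion exactly when its complex $N\times n$ matrix of partial derivatives has rank $n$ everywhere. On compact sets this condition is $\sC^1$-open. For $n\geq2$ and $N\geq\lfloor 3n/2\rfloor$, a generic embedding of a compact $n$-manifold in $\bC^N$ is totally real \cite[Lemma 5.3]{FR}. Near a point where a smooth submanifold is totally real, the square of the distance to it is strictly plurisubharmonic. A real-analytic function on a real-analytic totally real submanifold extends holomorphically to a neighborhood in $\bC^N$.

\begin{lemma}\label{hprinciple}
Let $N>n$, let $D\subset\bR^n$ be a closed ball, and let $F:D\to\bC^N$ be a totally real immersion. Let $T\subset\Int D$ be a smoothly embedded product of a circle and a compact convex set, and let $\tau$ be a totally real immersion of a neighborhood of $T$ into $\bC^N$. Then some totally real immersion of $D$ agrees with $\tau$ near $T$ and with $F$ near $bD$.
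\end{lemma}

\noindent{\bf Proof.} The space $\mathcal V$ of complex $N\times n$ matrices of rank $n$ is connected and simply connected, because $N>n$. Hence $d\tau$ and $dF$ are homotopic near $T$ as maps into $\mathcal V$. By homotopy extension, some continuous map $D\to\mathcal V$ equals $d\tau$ near $T$ and $dF$ near $bD$. When $n-1$ independent columns are fixed, the remaining column has only to avoid a proper complex subspace, so total reality is an open ample differential relation. Gromov's convex integration theorem \cite[Chapters 18, 19]{EM} states that a formal solution of such a relation which is genuine near a closed set can be replaced by a genuine solution, unchanged near that set. Apply it with the closed set $T\cup bD$. \qed

The next result is due to Arosio and Wold.

\begin{theorem}[{\cite[Theorem 1.4]{AW}}]\label{AWthm}
Let $D$ be a compact smooth manifold, possibly with boundary, of dimension less than $N$. Let $\iota_1:D\to\bC^N$ be a smooth totally real embedding, and let $K\subset\bC^N$ be compact and polynomially convex. There are smooth totally real embeddings $\iota$, arbitrarily $\sC^1$-close to $\iota_1$ and equal to $\iota_1$ on $\iota_1^{-1}(K)$, for which $K\cup\iota(D)$ is polynomially convex.
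\end{theorem}

\section{Proof of Theorem \ref{annulus}.}

Fix a sequence $a_0,a_1,\dots$ in $\bU\setminus\{0\}$ that runs through each point of a countable dense subset infinitely often. Put
$$Q_j(z)=(z^2-a_j^2)(1-\bar a_j^2z^2),\qquad q_j(z)=Q_j(z)/z^2,\qquad \kappa_j=(1-|a_j|^2)^2.$$
Then $|Q_j|\leq4$ on $\overline\bU$, $Q_j(0)\neq0$, and $Q_j$ has a simple zero at $a_j$. On the unit circle $q_j=|z^2-a_j^2|^2$, so $\kappa_j\leq q_j\leq4$ there.

We shall choose positive numbers $\ve_0,\ve_1,\dots$. With $r_j=3\sqrt{\ve_j}$, they are to satisfy
\begin{equation}\label{small}
r_0\leq\min\{\eta,\tfrac12\},\qquad r_{j+1}\leq\kappa_j\ve_j^2.
\end{equation}
In particular $\ve_{j+1}\leq\ve_j^4$. Define holomorphic functions $g_j$ on $\Omega$ by
\begin{equation}\label{rec}
g_0=w,\qquad g_j^2=\ve_jQ_j+zg_{j+1}.
\end{equation}
They are polynomials in $z$, $1/z$, and $w$. The functions $h_j=g_j/z$ satisfy
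\begin{equation}\label{rech}
h_{j+1}=h_j^2-\ve_jq_j.
\end{equation}
Hence $h_j$ is real on $\bA$, and for fixed $z$ it is a monic polynomial of degree $2^j$ in $t=w/z$. By \eqref{small} and \eqref{rec}, at points with $0<|z|\leq1$,
\begin{equation}\label{down}
|g_{j+1}|\leq2r_{j+1}\quad\text{implies}\quad|g_j|\leq\sqrt{6\ve_j}\leq r_j.
\end{equation}

Write $\|\cdot\|$ for the supremum norm on $\bA$. Let $\sA_j=\bC[z,g_0,\dots,g_j]$, and put
$$K=\{x\in\Omega:|\vp(x)|\leq\|\vp\|\ \text{for all $j$ and all}\ \vp\in\sA_j\},\qquad K'=K\cap\{|z|<1\}.$$
The construction turns on the following lemma.

\begin{lemma}\label{thin}
Let $\ve_0,\dots,\ve_{j+1}$ satisfy \eqref{small}, and let $R$ be a compact subset of $\bU\setminus\{0\}$. There is a $\theta>0$ such that, whenever $0<\ve_l\leq\theta$ for all $l\geq j+2$, the inequality $|g_j|\leq2r_j$ holds on $K\cap\{z\in R\}$.
\end{lemma}

We postpone its proof to the end of the section. Exhaust $\bU\setminus\{0\}$ by compact sets $R_0\subset R_1\subset\cdots$. Choose the $\ve_l$ one after another so that \eqref{small} holds and so that, for every $j$, the lemma applies with $R=R_j$. This places only finitely many upper bounds on each $\ve_l$. At a given point of $K'$ we then have $|g_j|\leq2r_j$ for all large $j$, and \eqref{down} yields
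\begin{equation}\label{bound}
|g_j|\leq r_j\ \text{on $K'$ for every $j$.}
\end{equation}

\emph{The set $K'$ is not empty.} Let $V_k$ be the curve $\{g_k=0\}$ in $\Omega$. By \eqref{down}, $|g_l|\leq r_l$ for $l\leq k$ on the part of $V_k$ where $|z|\leq1$. At a point of $V_k$ with $|z|=1$, the numbers $h_k,h_{k-1},\dots,h_0$ are all real, for if $h_{l+1}$ is real, then
$$h_l^2=\ve_lq_l+h_{l+1}\geq\kappa_l\ve_l-r_{l+1}>0.$$
As $|h_0|\leq r_0<1$, such a point lies in $\bA$. Now let $\vp\in\sA_k$. The function
$$z\mapsto\max\{|\vp(z,w)|:(z,w)\in V_k\}$$
is continuous and subharmonic on $\bC\setminus\{0\}$, is bounded near $0$, and is at most $\|\vp\|$ on the unit circle. It is therefore at most $\|\vp\|$ on $\bU\setminus\{0\}$. Consequently any limit point of a sequence $(\frac12,w_k)\in V_k$ belongs to $K'$, and such a limit point exists because $|w_k|\leq r_0$.

\emph{The function $f$.} Let $f_j=\sum_{l=1}^j\delta_lg_l$, where $0<\delta_l\leq1$, and let $\Gamma_j$ be the graph of $f_j$ over $\bA$. Choose the $\delta_l$ successively so small that $f_j$ converges locally uniformly on $\Omega$ to a function $f$, and that, for every $j$, the hull $\what\Gamma$ of the graph of $f$ over $\bA$ lies within distance $1/j$ of $\what\Gamma_j$. The second requirement can be met by (P1). We claim that
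\begin{equation}\label{graph}
\what\Gamma\cap\{z\neq0\}=\{(x,f(x)):x\in K\}.
\end{equation}
The right side is contained in the left, because $P(z,w,f_j)\in\sA_j$ for each polynomial $P$.

For the other inclusion put $\sB_j=\bC[z,w,f_j]$. The function $g_j$ is a $\sB_j$-linear combination of $1,g_1,\dots,g_{j-1}$. By \eqref{rec}, the same is true of $g_l^2$ for $1\leq l<j$. Induction on the degree shows that $\sA_j$ is spanned over $\sB_j$ by the finitely many square-free monomials in $g_1,\dots,g_{j-1}$. Each of these becomes a polynomial in $z$ and $w$ when multiplied by a power of $z$. So there is an integer $\nu=\nu(j)$ with
$$z^\nu\sA_j\subset\sB_j.$$
Let $(x,\omega)\in\what\Gamma_j$ with $x=(z,w)\in\Omega$. After multiplication by a power of $z$, the equation $\omega=f_j(x)$ is a polynomial identity on $\Gamma_j$, so it persists at this point. Hence $|\psi(x)|\leq\|\psi\|$ for all $\psi\in\sB_j$. For $\vp\in\sA_j$ and every $k$ we get $|z|^\nu|\vp(x)|^k\leq\|\vp\|^k$, and so $|\vp(x)|\leq\|\vp\|$. A point of $\what\Gamma$ with $z\neq0$ is a limit, as $j\to\infty$, of points of $\what\Gamma_j$. Since the algebras $\sA_j$ increase, \eqref{graph} follows.

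\emph{The rest of the hull.} We have $|z|\leq1$ on $\what\Gamma$. Since $f/z$ is real on $\bA$, the set $\Gamma\cap\{z=a\}$ lies, for $|a|=1$, in the totally real plane $\{a\}\times a\bR^2$. By (P2), $\what\Gamma\cap\{|z|=1\}=\Gamma$, that is, $Y=\what\Gamma\cap\{|z|<1\}$.

To treat $z=0$, introduce the compact set
$$E=\Bigl\{\Bigl(0,\gamma_0,\sum_{l\geq1}\delta_l\gamma_l\Bigr):\gamma_l^2=\ve_lQ_l(0)\ \text{for all}\ l\geq0\Bigr\}.$$
It lies in two parallel complex lines. For each $j$, its part in either line is covered by $2^j$ discs of radius $\sum_{l>j}r_l$, and hence has zero length. So $E$ is polynomially convex and contains no analytic disc. Suppose that $x_k\in K'$ and $z(x_k)\to0$. By \eqref{bound} we can pass to a subsequence along which every $g_l(x_k)$ has a limit $\gamma_l$. Then $\gamma_l^2=\ve_lQ_l(0)$ by \eqref{rec}, and $f(x_k)\to\sum\delta_l\gamma_l$ by \eqref{bound}. Thus the points of $\{z=0\}$ that are limits of $\what\Gamma\cap\{z\neq0\}$ all lie in $E$. It follows that $U=(\what\Gamma\cap\{z=0\})\setminus E$ is relatively open in $\what\Gamma$ and that $\overline U\setminus U\subset E$. Lemma \ref{max} shows that $U$ is empty:
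\begin{equation}\label{zero}
\what\Gamma\cap\{z=0\}\subset E.
\end{equation}
Together with \eqref{bound}, \eqref{graph}, and the fact that $K'\neq\emptyset$, this proves (i).

\emph{Absence of discs.} Consider a holomorphic map $(z,w,\omega):\bU\to\what\Gamma$. If $z$ is not constant, there are a disc $D\subset\bU\setminus\{0\}$ and a holomorphic function $w(z)$ on $D$ whose graph lies in $K'$. Choose $a\in D$ with $a_j=a$ for infinitely many $j$, and let $Q$ be the common value of the corresponding polynomials $Q_j$. For these $j$, the functions $G_j(z)=g_j(z,w(z))/\sqrt{\ve_j}$ satisfy
$$|G_j|\leq3,\qquad|G_j^2-Q|\leq r_{j+1}/\ve_j\leq\ve_j$$
on $D$. By Montel's theorem $Q$ has a holomorphic square root on $D$. This is impossible, as $Q$ has a simple zero at $a$.

So $z$ is a constant $a$. If $|a|=1$, the map takes its values in a totally real plane, and if $a=0$, it takes them in $E$. In both cases it is constant. Let $0<|a|<1$. If $w$ is not constant, then $w/a$ covers a closed disc of some radius $\rho>0$. A monic polynomial of degree $2^j$ has maximum modulus at least $\rho^{2^j}$ on such a disc, so \eqref{bound} gives $|a|\rho^{2^j}\leq r_j\leq3\ve_0^{4^j/2}$. This is false for large $j$. Hence $w$ is constant, and so is $\omega=f(a,w)$. This proves (ii), and only the lemma remains.

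\smallskip
\noindent{\bf Proof of Lemma \ref{thin}.} The given numbers determine $g_0,\dots,g_{j+2}$. Write $h=h_{j+2}$. If the lemma is false, there is a sequence of choices of $(\ve_l)_{l\geq j+2}$, tending uniformly to zero, and there are points $x_k$ of the corresponding sets $K$, with $z(x_k)\in R$ and $|g_j(x_k)|>2r_j$. As $|w(x_k)|\leq1$, we may suppose that $x_k\to x\in\Omega$. Then $z(x)\in R$ and $|g_j(x)|\geq2r_j$.

By \eqref{rech}, for each fixed $l\geq0$ the function $g_{j+2+l}$ tends along this sequence to $zh^{2^l}$, locally uniformly on $\Omega$. Therefore
\begin{equation}\label{char}
|\vp(x)|\leq\|\vp\|
\end{equation}
for all $\vp$ in the algebra $\sD$ generated by $\sA_{j+1}$ and the functions $zh^{2^l}$, $l\geq0$. Binary expansion of $s$ shows that $z^lh^s\in\sD$ whenever $0\leq s<2^l$. Thus if $\vp\in\sA_{j+1}[h]$ has degree less than $2^d$ in $h$, then $z^{d+l}\vp^{2^l}\in\sD$, and
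$$|z(x)|^{d+l}\,|\vp(x)|^{2^l}\leq\|\vp\|^{2^l}.$$
Taking roots and letting $l\to\infty$, we find that \eqref{char} holds for all $\vp\in\sA_{j+1}[h]$.

With $G=(z,g_j,g_{j+1},h)$, the point $G(x)$ therefore lies in the hull of $G(\bA)$. Since $h$ is real on $\bA$, (P2) shows that $c=h(x)$ is real and that $G(x)$ lies in the hull of $G(\bA_c)$, where $\bA_c=\bA\cap\{h=c\}$. On $\bA_c$ we have, by \eqref{rech},
\begin{equation}\label{level}
h_{j+1}^2=c+\ve_{j+1}q_{j+1},\qquad h_{j+1}=h_j^2-\ve_jq_j\geq-4\ve_j.
\end{equation}

Suppose that $c>16\ve_j^2$. Then \eqref{level} forces $h_{j+1}>0$ on $\bA_c$, so $(z,g_{j+1})$ maps $\bA_c$ into the graph over the unit circle of the function
$$\psi(z)=z\sqrt{c+\ve_{j+1}q_{j+1}(z)}.$$
The square of $\psi$ is the polynomial $cz^2+\ve_{j+1}Q_{j+1}(z)$. This has winding number two on the circle, hence two zeros in $\bU$. It is even and does not vanish at $0$, so both zeros are simple. Thus $\psi$ is not in the disc algebra, and its graph is polynomially convex by (P4). It follows that $|z(x)|=1$, a contradiction.

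Hence $c\leq16\ve_j^2$. On $\bA_c$, \eqref{level} now gives first $|h_{j+1}|\leq5\ve_j$ and then $h_j^2\leq9\ve_j$. So $|g_j|\leq r_j$ on $\bA_c$, and therefore $|g_j(x)|\leq r_j$. This contradicts $|g_j(x)|\geq2r_j$. \qed

\section{Polynomially Convex Embeddings.}

Here we prove Theorem \ref{convex}. Let $X$ be the Zariski closure of $M$ in $\bC^m$. It has complex dimension $n$ and is invariant under the conjugation $x\mapsto\bar x$. Let $\mathcal P_d$ be the space of polynomial maps $\bC^m\to\bC^N$ of degree at most $d$.

\begin{lemma}\label{generic}
Let $d\geq2n+3$ and $p\in M$. Almost every $F\in\mathcal P_d$ has these properties:

\noindent (i) $F|M$ is an embedding and is totally real at $p$.

\noindent (ii) $F|X$ is a finite morphism.

\noindent (iii) There is no infinite sequence $x_1,x_2,\dots$ in $X\setminus\bR^m$ such that, for all $i$,
\begin{equation}\label{chain}
F(x_{i+1})=F(\bar x_i)\quad\text{and}\quad x_{i+1}\neq\bar x_i.
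\end{equation}
\end{lemma}

\noindent{\bf Proof.} A semialgebraic family of linear subspaces of $\mathcal P_d$ covers a null set if the codimension of the subspaces exceeds the dimension of the parameter set. To identify two given points of $M$, or to annihilate a given unit tangent vector, imposes $2N$ real linear conditions on $F$, and there are at most $2n$ parameters. Failure of total reality at $p$ is a proper algebraic condition. This gives (i).

The points at infinity of $X$ form a projective variety of dimension $n-1$. For generic $F$, the parts of degree $d$ of its components have no common zero on that variety. The homogenized components and $x_0^d$ then have no common zero on the projective closure of $X$, so they define a finite morphism of it \cite[Chapter I, \S5.3]{Shaf}. This gives (ii).

Suppose a sequence as in (iii) exists. Let $k$ be the largest integer not exceeding $n+2$ for which the $2k$ points $x_1,\bar x_1,\dots,x_k,\bar x_k$ are distinct. Since $d\geq2k-1$, the values of an element of $\mathcal P_d$ at these points can be prescribed freely. The equations \eqref{chain} with $i<k$ involve disjoint pairs of the points, so they are independent. If $k=n+2$, they impose $2N(n+1)$ real conditions, while $(x_1,\dots,x_k)$ depends on only $2n(n+2)<2(n+1)^2$ real parameters. If $k<n+2$, then $x_{k+1}$ is one of the $2k$ points and is not $\bar x_k$. The equation with $i=k$ is then independent of the earlier ones, none of which involves $\bar x_k$. This makes $2Nk$ conditions against $2nk$ parameters. In each of the finitely many cases $F$ is confined to a null set. \qed

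Polynomial maps are dense in $\sC^k(M,\bC^N)$, so Theorem \ref{convex} is a consequence of the next lemma. The idea of confining annihilating measures to ever smaller varieties is familiar from the work of Anderson, Izzo, and Wermer \cite{AIW}.

\begin{lemma}\label{dense}
If $F$ has properties (i)--(iii), then $\sP(F(M))=\sC(F(M))$.
\end{lemma}

\noindent{\bf Proof.} If not, there are nonzero measures $\mu$ on $M$ that annihilate $P\circ F$ for every polynomial $P$. Choose one for which the Zariski closure $Z\subset X$ of the support is minimal. The variety $Z$ is invariant under conjugation.

Suppose $P\circ F$ vanishes on one irreducible component of $Z$. The annihilating measure $(P\circ F)\mu$ is supported in the union of the other components, so it is zero by minimality. Hence $P\circ F$ vanishes on the support of $\mu$, and so on $Z$. In view of (ii), all components of $Z$ therefore have the same image $W$, an irreducible variety, and all have the dimension $e$ of $W$. If $e=0$, then $Z\subset M$, and $Z$ is a single point by (i). This is impossible because $\mu$ annihilates the constants. Thus $e>0$.

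Let $Z_1$ be the set of $x\in Z$ with $Z\cap F^{-1}(F(x))=\{x\}$. We claim that this semialgebraic set has real dimension $2e$. If not, then $Z_1\cup(Z\cap\bR^m)$ has real dimension less than $2e$. Since $F|Z$ has finite fibers, neither conjugation nor the operation $A\mapsto Z\cap F^{-1}(F(A))$ raises the dimension of a semialgebraic subset $A$ of $Z$. The smallest set $Z_2$ that contains $Z_1\cup(Z\cap\bR^m)$ and is invariant under both operations is thus a countable union of semialgebraic sets of dimension less than $2e$. Choose $x_1\in Z\setminus Z_2$. Whenever $x_i\in Z\setminus Z_2$, the point $\bar x_i$ is also outside $Z_2$, so its fiber in $Z$ contains a second point $x_{i+1}$, again outside $Z_2$. The resulting sequence violates (iii), and the claim follows.

So $F(Z_1)$ is Zariski dense in $W$, and the general fiber of $F:Z\to W$ is a single point. Consequently $Z$ is irreducible and $F:Z\to W$ is birational. The coordinate ring $\bC[Z]$ is then a finitely generated $\bC[W]$-module inside the field of fractions of $\bC[W]$. A common denominator of its generators is a polynomial $P_0$, not identically zero on $W$, such that for each polynomial $\vp$ on $\bC^m$ the product $(P_0\circ F)\vp$ agrees on $Z$ with a polynomial in $F$. The measure $(P_0\circ F)\mu$ annihilates all such $\vp$, so it vanishes by the Weierstrass theorem. As before, $P_0\circ F=0$ on $Z$, a contradiction. \qed

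\section{The Proof of Theorem \ref{main}. First Step.}\label{first}

Let $M$ be closed. In this section we construct a smooth embedding of $M$ that has the desired hull and is real-analytic where this matters most.

Realize $M$ as a nonsingular real algebraic set in $\bR^m$, fix $p\in M$, and take $F$ as in Lemmas \ref{generic} and \ref{dense}. If $N\geq\lfloor3n/2\rfloor$, take $F$ so close to a totally real embedding that it is totally real. Let $z$ be the first coordinate on $\bC^N$. After a translation, $F(M)\subset\{\Re z>2\}$.

Choose real-analytic coordinates $x\in\bR^n$ centered at $p$, scaled so that $D=\{|x|\leq8\}$ is a small ball on which $F$ is totally real. Put $D'=\{|x|\leq7\}$. For $s=1,2$ let
$$T_s=\{((3+t)z,y)\in\bC\times\bR^{n-2}:|z|=1,\ -s\leq t\leq s,\ |y|\leq s\}\subset\Int D',$$
and use $(z,t,y)$ as coordinates near $T_2$. When $n=2$ the variable $y$ is absent. For a function $f$ as in Theorem \ref{annulus}, define
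$$\tau(z,t,y)=\bigl(z,\,zt,\,f(z,zt),\,\bar zy,\,0\bigr)\in\bC^3\times\bC^{n-2}\times\bC^{N-n-1},$$
and define $\tau_0$ in the same way with $0$ in place of $f$. Both maps are real-analytic totally real embeddings, since $z$, $t$, and $y$ are recovered from the image by holomorphic functions. We regard $\Gamma$ and $Y$ as subsets of $\bC^3\times\{0\}\subset\bC^N$.

\begin{lemma}\label{slices}
The hull of $\tau(T_1)$ is $\tau(T_1)\cup Y$.
\end{lemma}

\noindent{\bf Proof.} On $\tau(T_1)$ each real function $y_k=z\cdot\bar zy_k$ is a polynomial in the coordinates. By (P2), the hull is the union of the hulls of the slices on which $y$ is constant. The slice $y=0$ is $\Gamma$. On any other slice $z$, $\bar z$, and $t$ are all polynomials in the coordinates, so that slice is polynomially convex by the Stone--Weierstrass theorem. \qed

\begin{lemma}\label{smooth}
For a suitable $f$ there is a smooth embedding $\iota:M\to\bC^N$ with these properties:

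\noindent (i) $\iota=\tau$ on $T_1$, $\iota=F$ off $D'$, and $\iota$ is totally real on $D$.

\noindent (ii) $\iota(M)\cap Y=\emptyset$, and $\overline Y\setminus Y\subset\iota(\Int T_1)$.

\noindent (iii) $\iota(M)\cup Y$ is polynomially convex.
\end{lemma}

\noindent{\bf Proof.} Lemma \ref{hprinciple}, applied on $D'$, gives an immersion $\iota_0$ of $M$ that equals $\tau_0$ near $T_2$, equals $F$ near $M\setminus\Int D'$, and is totally real on $D$. It is injective on $T_2\cup(M\setminus\Int D')$, and the only points of this set that it sends into the disc $\Delta=\overline\bU\times\{0\}\subset\bC^N$ are those with $t=0$ and $y=0$. We have $2n<2N$ and $n+2<2N$. So, after a small general-position perturbation fixed on this set, $\iota_0$ is an embedding and $\iota_0(M\setminus\Int T_2)$ lies at some distance $\sigma>0$ from $\Delta$.

Apply Theorem \ref{annulus} with $\eta<\min\{\frac12,\frac\sigma2\}$. Multiplying $f$ by a positive constant amounts to a linear change of the coordinate $\omega$, so we may take $f(z,zt)$ as small as we like in $\sC^1(T_2)$. Let $\chi$ be a smooth function supported in $\Int T_2$ and equal to $1$ on $T_1$. Let $\iota_1$ be obtained by adding $\chi\cdot f(z,zt)$ to the third component of $\iota_0$. For small $f$, the map $\iota_1$ is an embedding with property (i), and $\overline Y$ lies within distance less than $\sigma$ of $\Delta$. Also $\iota_1(T_2)\subset\{|z|=1\}$ misses $Y$, and $\overline Y\setminus Y\subset\Gamma\cap\{|w|\leq\frac12\}\subset\iota_1(\Int T_1)$. Hence the compact sets $\iota_1(M\setminus\Int T_1)$ and $\overline Y$ are disjoint.

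The set $K=\tau(T_1)\cup Y\cup F(M\setminus\Int D')$ is polynomially convex by Lemma \ref{dense}, Lemma \ref{slices}, and (P3). Apply Theorem \ref{AWthm} to $\iota_1|D$ and $K$. The resulting map equals $\iota_1$ on $T_1$ and on the collar $D\setminus\Int D'$, so it extends by $F$ to a smooth map $\iota$ of $M$. If the perturbation is small enough, $\iota$ is an embedding satisfying (i) and (ii). Finally, $\iota(M)\cup Y=K\cup\iota(D)$, which gives (iii). \qed

\section{Passing from Smooth to Real-Analytic Embeddings.}

An arbitrary real-analytic approximation of $\iota$ could destroy the hull. We need one that acts near $\overline Y$ by a holomorphic change of coordinates. It will come from Forstneri\v c's splitting lemma, which we state for sequences.

\begin{theorem}[{\cite[Theorem 4.1]{F03}}]\label{split}
Let $A,B\subset\bC^N$ be compact sets such that $A\cup B$ has a basis of Stein neighborhoods and $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. Let $\gamma_k$ be injective holomorphic maps that tend uniformly to the identity on a neighborhood of $A\cap B$. Then, for large $k$, there are injective holomorphic maps $\alpha_k$ and $\beta_k$, tending uniformly to the identity on fixed neighborhoods of $A$ and $B$ respectively, with $\gamma_k=\beta_k\circ\alpha_k^{-1}$ near $A\cap B$.
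\end{theorem}

\begin{lemma}\label{analytic}
Let $M\subset\bR^m$ be a closed real-analytic manifold, let $\iota:M\to\bC^N$ be a smooth embedding, and let $L\subset\bC^N$ be compact. Suppose that $\iota$ is real-analytic near $\iota^{-1}(L)$ and totally real off $\iota^{-1}(L)$, and that $S=L\cup\iota(M)$ is polynomially convex. Then there are smooth diffeomorphisms $\Theta_k$ of $\bC^N$, tending to the identity in the $\sC^2$ norm, such that

\noindent (i) the maps $\Theta_k$ are holomorphic on a fixed open neighborhood $O$ of $L$,

\noindent (ii) $\Theta_k\circ\iota$ is real-analytic on $M$, and

\noindent (iii) $\Theta_k(S)$ is polynomially convex.
\end{lemma}

\noindent{\bf Proof.} Choose compact sets $M_1,M_2\subset M$ whose interiors cover $M$, with $\iota$ real-analytic near $M_1$ and with $\iota(M_2)\cap L=\emptyset$. Put $A=L\cup\iota(M_1)$ and $B=\iota(M_2)$. Then $A\cup B=S$ has a basis of Stein neighborhoods, and $A\cap B=\iota(M_1\cap M_2)$. The sets $A\setminus B$ and $B\setminus A$ lie in the disjoint compact sets $L\cup\iota(M\setminus\Int M_2)$ and $\iota(M\setminus\Int M_1)$.

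Using the nearest-point retraction onto $M$, extend $\iota$ to a smooth compactly supported map $e$ on $\bR^m$ that is real-analytic near $M_1$. We also write $e$ for its holomorphic extension to a neighborhood of $M_1$ in $\bC^m$. The entire maps
$$e_k(\zeta)=(k/\pi)^{m/2}\int_{\bR^m}\exp\Bigl(-k\sum_i(\zeta_i-s_i)^2\Bigr)e(s)\,ds$$
tend to $e$ in $\sC^2(\bR^m)$. They also tend to $e$ uniformly on a fixed complex neighborhood of $M_1$. Indeed, for $\zeta$ near a point of $M_1$, shift the contour to $s+i\chi(s)\Im\zeta$, where $\chi$ is a cutoff function of small support equal to $1$ near that point. The region where $\chi=1$ contributes a real Gaussian mean of $e(s+i\Im\zeta)$, and the rest is exponentially small.

Near $A\cap B$ the manifold $\iota(M)$ is real-analytic and totally real, so $\iota^{-1}$ extends to a holomorphic map $\varpi$ from a neighborhood of $A\cap B$ into $\bC^m$. On a fixed smaller neighborhood the maps
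$$\gamma_k=\id+(e_k-e)\circ\varpi$$
tend uniformly to the identity and are injective for large $k$. They satisfy $\gamma_k\circ\iota=e_k$ on $M_1\cap M_2$. With $\alpha_k$ and $\beta_k$ from Theorem \ref{split}, define for large $k$
$$\psi_k=\alpha_k^{-1}\circ\iota\ \text{ on }M_1,\qquad\psi_k=\beta_k^{-1}\circ e_k\ \text{ on }M_2.$$
The definitions agree on $M_1\cap M_2$. Thus $\psi_k$ is real-analytic on $M$, and $\psi_k\to\iota$ in $\sC^2(M)$.

Let $\lambda$ be a smooth function on $\bC^N$ that equals $1$ on an open neighborhood $O$ of $L$. Require its support to be compact, to miss $\iota(M\setminus\Int M_1)$, and to lie in an open set on which $\alpha_k^{-1}\to\id$. By means of a tubular neighborhood of $\iota(M)$, choose smooth maps $v_k:\bC^N\to\bC^N$ that tend to zero in $\sC^2$ and satisfy $v_k\circ\iota=\psi_k-\iota$. Put
$$\Theta_k=\id+\lambda\cdot(\alpha_k^{-1}-\id)+(1-\lambda)v_k.$$
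These maps tend to the identity in $\sC^2$, so they are diffeomorphisms for large $k$. They equal $\alpha_k^{-1}$ on $O$, and $\Theta_k\circ\iota=\psi_k$. This proves (i) and (ii).

Assertion (iii) is a stability property of the kind established in \cite{F94} and \cite{LW}; we include the argument. Let $H_k=\Theta_k^{-1}\bigl(\what{\Theta_k(S)}\bigr)$. By (P1), any given neighborhood of $S$ contains $H_k$ for large $k$. Let $\rho$ be the square of the distance to $\iota(M)$. For $q\in S\setminus O$, choose an open ball $B_q$ centered at $q$ such that $\overline B_q$ misses $L$ and $\rho$ is smooth and strictly plurisubharmonic near $\overline B_q$. Let $\chi\geq0$ be smooth, equal to $1$ on $bB_q$, and equal to $0$ on a smaller concentric open ball $B_q'$. Fix $c>0$ so small that $u=\rho-c\chi$ is strictly plurisubharmonic near $\overline B_q$.

For large $k$, the function $u\circ\Theta_k^{-1}$ is plurisubharmonic near $\Theta_k(\overline B_q)$, and $\rho<c$ on $H_k\cap\overline B_q$. Let $U=(H_k\setminus S)\cap B_q$. Each point of $\overline U\setminus U$ lies in $\iota(M)$ or in $H_k\cap bB_q$, so $u\leq0$ there. Lemma \ref{max}, applied to $\Theta_k(U)$, gives $u\leq0$ on $U$. Since $u=\rho>0$ on $B_q'\setminus S$, we conclude that $H_k\cap B_q'\subset S$.

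Cover $S\setminus O$ by finitely many of the balls $B_q'$. For large $k$ the part of $H_k$ outside these balls is a compact subset of $O$, and it contains $H_k\setminus S$. For any polynomial $P$, the function $|P\circ\Theta_k^{-1}|^2$ is plurisubharmonic on $\Theta_k(O)$. Lemma \ref{max}, applied to $\Theta_k(H_k\setminus S)$, now gives $|P|\leq\max_S|P|$ on $H_k$. Hence $H_k\subset\what S=S$, and (iii) holds once finitely many $k$ are discarded. \qed

\section{Conclusion of the Proof of Theorem \ref{main}.}\label{conclusion}

We continue to assume that $M$ is closed. Take $\iota$ from Lemma \ref{smooth}, and put
$$L=\overline Y\cup F(M\setminus\Int D),\qquad S=L\cup\iota(M)=Y\cup\iota(M).$$
The set $\iota^{-1}(L)$ lies in the open set $\Int T_1\cup(M\setminus D')$, on which $\iota$ is real-analytic. Its complement lies in $D$, where $\iota$ is totally real. So Lemma \ref{analytic} applies. Let $\Theta=\Theta_k$ for a large $k$, and let
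$$\Sigma=\Theta(\iota(M)).$$
This is a real-analytic submanifold of $\bC^N$ diffeomorphic to $M$. It is totally real along $\Theta(\iota(D))$. If $N\geq\lfloor3n/2\rfloor$, then $\iota$ is totally real on all of $M$, and so $\Sigma$ is totally real.

As $\Theta(S)$ is polynomially convex, $\what\Sigma\subset\Sigma\cup\Theta(Y)$. On the other hand, $\Theta$ is holomorphic near $\overline Y$. Lemma \ref{max}, with $X=\Gamma$, $U=Y$, and $u=|P\circ\Theta|^2$ for polynomials $P$, shows that
\begin{equation}\label{inside}
\Theta(Y)\ \text{lies in the hull of}\ \Theta(\overline Y\setminus Y),\ \text{a subset of}\ \Theta(\iota(D)).
\end{equation}
Thus $\what\Sigma$ is the disjoint union of $\Sigma$ and the nonempty set $\Theta(Y)$.

Let $\vp:\bU\to\what\Sigma$ be holomorphic. To see that $\vp$ is constant, it is enough to find an open set on which it is constant. If $\vp$ takes a value in $\Theta(Y)$, which is relatively open in $\what\Sigma$, then $\Theta^{-1}\circ\vp$ maps some disc holomorphically into $Y$, and it is constant there by Theorem \ref{annulus}. Otherwise $\vp(\bU)\subset\Sigma$. If $\vp$ takes a value in $\Theta(\iota(\Int D))$, then it maps some disc into this totally real manifold and is constant there. In the remaining case $\Theta^{-1}\circ\vp$ maps $\bU$ holomorphically into $F(M\setminus\Int D)\subset L$, and it is constant because $\sP(F(M))=\sC(F(M))$. The theorem is proved for closed manifolds.

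\section{Manifolds with Boundary.}

Let $M_0$ be a compact manifold with nonempty boundary, and let $M$ be its double, realized as a nonsingular real algebraic set. Write $M_0=\{r\leq0\}$, where $r$ is a smooth function on $M$ having $0$ as a regular value. Replacing $r$ by a polynomial that is $\sC^1$-close to it does not change the diffeomorphism type of $M_0$, so we may assume that $bM_0$ is real-analytic.

Carry out the construction of Sections \ref{first}--\ref{conclusion} with $D\subset\Int M_0$, and put $\Sigma_0=\Theta(\iota(M_0))$. The hull of $\Sigma_0$ lies in $\what\Sigma$, so it contains no analytic disc. By \eqref{inside} it contains $\Theta(Y)$, so it is larger than $\Sigma_0$. This completes the proof of Theorem \ref{main}.

\section{Remarks and Open Questions.}

1. A closed counterexample to the conjecture of Izzo and Stout can be read off from Theorem \ref{annulus} alone. The polynomial map
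$$\Pi(z_1,z_2,\omega)=\bigl(z_1z_2,\tfrac12(z_1^2+z_2^2),\omega\bigr)$$
is a finite branched covering of $\bC^3$. If $\Pi(z_1,z_2,\omega)=(z,zt,\omega)$, then $z_1^2$ and $z_2^2$ are the numbers $z(t\pm i\sqrt{1-t^2})$. It follows that $\Gamma'=\Pi^{-1}(\Gamma)$ is the graph over the standard torus $\bT^2$ of a function holomorphic on $(\bC\setminus\{0\})^2$. Its hull lies in $\Pi^{-1}(\what\Gamma)$ and so contains no analytic disc. Suppose $\Gamma'$ were polynomially convex. For $y\in Y$ there would be a polynomial of modulus less than one on $\Gamma'$ and greater than one on the finite set $\Pi^{-1}(y)$. Its product over the fibers of $\Pi$ would be a polynomial separating $y$ from $\Gamma$, which is impossible. This torus is also rationally convex, since $z_1^{\pm1}$ and $z_2^{\pm1}$ generate $\sC(\Gamma')$. We make no claim of rational convexity for the manifolds of Theorem \ref{main}.

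2. By Theorem \ref{convex}, the algebra $\sC(M)$ of a closed smooth $n$-manifold is generated by $n+1$ smooth functions. This was left open for $n\geq12$ in \cite{ASW}.

3. Theorem \ref{main} shows that, for $n\geq2$, the integer sought in Question 5 of \cite{IS} is at most $n+1$. Can it be $n$? For surfaces this leads to Question 2 of \cite{IS}, which our methods do not decide.

4. The function $f$ is given by an infinite series. Must a nontrivial hull of a compact real \emph{algebraic} manifold contain an analytic disc?

\end{document}
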